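\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\suchthat}{\;|\;}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
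\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title{Matrices with the same pseudospectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the pseudospectra of an $N\times N$ matrix with $N$
  distinct eigenvalues determine it, modulo unitary similarity, up to
  at most $(2N)^{N^2}$ possibilities. In particular, the exceptional
  set in the finiteness theorem of Fortier Bourque and Ransford on
  super-identical pseudospectra can be taken to consist of the
  matrices with a repeated eigenvalue. We show that it can be taken
  empty if and only if $N\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex $N\times N$ matrix and let
$\sigma_1(A)\geq\dots\geq\sigma_N(A)$ be its singular values. For
$\varepsilon>0$, the \emph{$\varepsilon$-pseudospectrum} of $A$ is the
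set of $z\in\C$ such that $\sigma_N(A-z)<\varepsilon$. Thus two
$N\times N$ matrices $A$ and $B$ have \emph{identical pseudospectra}
when $\sigma_N(A-z)=\sigma_N(B-z)$ for all $z$, that is, when their
resolvents have the same norm everywhere. They have
\emph{super-identical pseudospectra} when $\sigma_k(A-z)=\sigma_k(B-z)$
for all $z$ and all $k$.

Both conditions are invariant under unitary similarity. Write $\cM_N$
for the space of unitary similarity classes of $N\times N$ matrices.
Having super-identical pseudospectra means lying in the same fibre of
the map
\begin{align*}
  \cP\colon \cM_N&\longrightarrow\C[x,y,s]\\
  [A]&\longmapsto p_A=\det\bigl((A^*-y)(A-x)+s\bigr).
\end{align*}

Pseudospectra are a standard tool for the study of non-normal matrices,
and the problem of how much they determine goes back to Greenbaum and
Trefethen \cite{GT} (see also \cite[\S47]{TE}). These authors found
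matrices with identical pseudospectra and different norms, and Ransford
\cite{Ra} showed that the norms of the powers can differ almost
arbitrarily. Ransford and Rostand \cite{RR} gave a pair with simple
eigenvalues, identical pseudospectra and $\|A^2\|\neq\|B^2\|$.

Super-identical pseudospectra were introduced by Fortier Bourque and
Ransford \cite{FBR}, and are much more restrictive. They force $A$ and
$B$ to be similar (Armentia, Gracia and Velasco \cite{AGV}), and they
force the norms of $f(A)$ and $f(B)$ to be comparable for all
polynomials $f$ (see Ransford and Walsh \cite{RW}). The central result
of \cite{FBR} is a finiteness theorem: for each $N$ there are an
integer $m$ and a closed set $E$ of measure zero such that, among any
$m$ matrices outside $E$ with super-identical pseudospectra, two are
unitarily similar. Its proof, by invariant theory, leaves open whether
an exceptional set is needed at all, and it gives no spectral condition
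under which a particular matrix is unexceptional.

In this paper we settle both points. The answer depends on whether the
eigenvalues are distinct, and is the following
(Theorem~\ref{thm:main}).

\begin{theorem*}
  \begin{enumerate}
  \item If $A$ has $N$ distinct eigenvalues, then the $N\times N$
    matrices with the same pseudospectra as $A$ form at most
    $(2N)^{N^2}$ unitary similarity classes.
  \item All fibres of $\cP$ are finite if and only if $N\leq3$. For
    each $N\geq4$ there is an arc of non-derogatory matrices with
    super-identical pseudospectra on which $A\mapsto\|A^2\|$ is
    injective.
  \item If $k\geq1$ and $N\geq7k$, there is a semialgebraic subset of
    $\cM_N$ of dimension at least $1+7k(k-1)/2$, consisting of
    diagonalizable matrices, on which the singular values of $f(A)$
    are constant for every polynomial $f$.
  \end{enumerate}
\end{theorem*}

Part (1) has no genericity hypothesis beyond the simplicity of the
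spectrum, and it uses only the ordinary pseudospectra. It shows that in
the theorem of \cite{FBR} one may take $m=(2N)^{N^2}+1$, with $E$ the
set of matrices having a repeated eigenvalue. It also shows that a pair
such as that of \cite{RR} never belongs to a continuous family with
fixed pseudospectra. A matrix has distinct eigenvalues exactly when it
is both non-derogatory and diagonalizable. By (2) and (3), neither
property alone gives finiteness, even for super-identical
pseudospectra.

To prove (1) we study the surface $p_A=0$ and the line bundle on its
smooth locus given by the kernel of $(A^*-y)(A-x)+s$. The surface need
not be normal, and we have no control over most of its singularities.
However, it meets a certain quadric in a grid of $2N$ lines, and this
forces the Picard group of its smooth locus to be countable. The
constants which glue the line bundle at the smooth vertices of the grid
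are therefore rigid. They are some of the entries of the inverse of the
Gram matrix of the eigenvectors of $A$. The entries attached to the
singular vertices are then controlled by a positivity argument.

Several ingredients are classical. For the correspondence between
determinantal representations and sheaves we refer to Beauville
\cite{Be}. Describing a sheaf on a singular spectral curve through the
normalization and gluing data is a standard technique; see, e.g.,
\cite[\S\S4--5]{GO}. The positivity we use is the strict concavity of
$\log\det$, which plays a similar role in the theory of positive
definite completions \cite{GJSW}. Finally, (3) rests on the fact that
pairs of Hermitian matrices with a given determinantal curve come in
families, for which see Vinnikov \cite{Vi}.

The paper is arranged as follows. Section~\ref{sec:gram} fixes notation
and Section~\ref{sec:surface} introduces the spectral surface. In
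Section~\ref{sec:bundles} we study line bundles on it, and in
Section~\ref{sec:simple} we deduce finiteness for simple spectrum.
Section~\ref{sec:repeated} treats repeated eigenvalues; it does not
depend on Sections~\ref{sec:surface}--\ref{sec:simple}. The results are
assembled in Section~\ref{sec:main}.

\section{Unitary similarity and Gram matrices}
\label{sec:gram}

The real polynomial invariants of a linear action of a compact group
are finitely generated and separate the orbits. A choice of generators
therefore identifies $\cM_N$ with a semialgebraic set, and dimensions of
subsets of $\cM_N$ are understood in this sense. The basic facts on
semialgebraic sets that we use are in \cite[Chapter~2]{BCR}.

For $z\in\C$ we have
\begin{equation}\label{eq:sing}
  p_A(z,\bar z,s)=\prod_{k=1}^N\bigl(s+\sigma_k(A-z)^2\bigr).
\end{equation}
A polynomial in $(x,y)$ is determined by its values on the totally real
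plane $y=\bar x$. Hence $A$ and $B$ have super-identical pseudospectra
if and only if $p_A=p_B$. In small dimensions the fibres of $\cP$ are
known (\cite{FBR}; see also \cite{BCS}).

\begin{proposition}\label{prop:small}
  If $N\leq3$ and $p_A=p_B$, then $B$ is unitarily similar to $A$ or to
  its transpose. \qed
\end{proposition}

\begin{assumption}
  From here to the end of Section~\ref{sec:simple}, the matrix $A$ has
  distinct eigenvalues $\lambda_1,\dots,\lambda_N$, and $N\geq2$.
\end{assumption}

Put $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$ and write
$A=V\Lambda V^{-1}$, where the columns of $V$ are unit eigenvectors. We
call $G=V^*V$ a \emph{Gram matrix} of $A$, and we always write
\[
  H=G^{-1}.
\]
Let $\cG$ be the set of positive definite Hermitian matrices with all
diagonal entries equal to $1$. The group $\TT$ of diagonal unitary
matrices acts on $\cG$ by conjugation.

\begin{lemma}\label{lem:gram}
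  Taking Gram matrices gives a bijection from the set of unitary
  similarity classes with eigenvalues $\lambda_1,\dots,\lambda_N$ onto
  $\cG/\TT$.
\end{lemma}

\begin{proof}
  The matrix $V$ is unique up to right multiplication by $\TT$. Two
  invertible matrices satisfy $V^*V=V'^*V'$ if and only if $V'=UV$ with
  $U$ unitary. Every $G\in\cG$ arises from $V=G^{1/2}$.
\end{proof}

In these terms we have
\begin{equation}\label{eq:MG}
  V^*\bigl((A^*-y)(A-x)+s\bigr)V=M_G:=(\Lambda^*-y)G(\Lambda-x)+sG,
\end{equation}
so that $p_A=\det M_G/\det G$.

\section{The spectral surface}
\label{sec:surface}

\subsection{The grid of lines}

Let $(t:x:y:w)$ be homogeneous coordinates on $\PP^3$. On the chart
$t=1$ we use the coordinates $x$, $y$ and $s=w-xy$. There
\[
  tA^*A-xA^*-yA+w=(A^*-y)(A-x)+s.
\]

\begin{definition}
  The \emph{spectral surface} $\Sigma=\Sigma_A\subset\PP^3$ is the zero
  scheme of the form
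  \[
    P_A=\det(tA^*A-xA^*-yA+w).
  \]
  Its smooth locus is denoted by $\Sigma^\circ$.
\end{definition}

The form $P_A$ has degree $N$ and is monic in $w$. It determines $p_A$
and is determined by it.

Let $Q$ be the smooth quadric $tw=xy$, which is the closure of
$\{s=0\}$. Identify it with $\PP^1\times\PP^1$ by
$(t:x:y:w)=(a_0b_0:a_1b_0:a_0b_1:a_1b_1)$. Then
\[
  P_A|_Q=\det\bigl((b_0A^*-b_1)(a_0A-a_1)\bigr)
  =\prod_i(b_0\bar\lambda_i-b_1)\prod_j(a_0\lambda_j-a_1).
\]
As a divisor on $Q$, therefore,
\begin{equation}\label{eq:grid}
  \Sigma\cap Q=\ell_1+\dots+\ell_N+m_1+\dots+m_N,
\end{equation}
where the lines $\ell_j$ and $m_i$ are the closures of
$\{x=\lambda_j,\ s=0\}$ and $\{y=\bar\lambda_i,\ s=0\}$. This divisor is
reduced, and its singular points are the $N^2$ \emph{vertices}
\[
  v_{ij}=m_i\cap\ell_j=(\lambda_j,\bar\lambda_i,0).
\]
It follows that $P_A$ has no repeated factor, and that $\Sigma$ is
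smooth at every point of $\Sigma\cap Q$ which is not a vertex.

Set
\[
  \pi_{ij}=G_{ij}H_{ji}
  \qquad\text{and}\qquad
  d_j=\prod_{l\neq j}(\lambda_l-\lambda_j)\neq0.
\]
Note that $\pi_{ji}=\bar\pi_{ij}$ and $\pi_{jj}>0$.

\begin{proposition}\label{prop:vertex}
  \begin{enumerate}
  \item We have $\partial_sp_A(v_{ij})=\bar d_id_j\pi_{ij}$. In
    particular the numbers $\pi_{ij}$ are determined by $p_A$, and
    $v_{ij}\in\Sigma^\circ$ if and only if $\pi_{ij}\neq0$.
  \item Near a vertex, $\Sigma$ is smooth, or has a rational double
    point of type $A_n$, or consists of two smooth branches crossing
    transversally.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write $a(x)=\det(\Lambda-x)$ and $b(y)=\det(\Lambda^*-y)$. By
  \eqref{eq:MG},
  \[
    p_A=a(x)b(y)\det\bigl(1+s(\Lambda-x)^{-1}H(\Lambda^*-y)^{-1}G\bigr).
  \]
  Thus $p_A(x,y,0)=a(x)b(y)$ and
  \[
    \partial_sp_A(x,y,0)=\sum_{i,j}\pi_{ij}\,
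    \frac{a(x)}{\lambda_j-x}\,\frac{b(y)}{\bar\lambda_i-y}.
  \]
  Evaluating at $v_{ij}$ gives the formula in (1). The criterion for
  smoothness follows because $\partial_xp_A$ and $\partial_yp_A$ vanish
  at $v_{ij}$.

  The function $a(x)b(y)$ has a non-degenerate critical point at
  $(\lambda_j,\bar\lambda_i)$. By the holomorphic Morse lemma with
  parameter $s$, there are local coordinates $(\xi,\eta,s)$ at $v_{ij}$
  in which $p_A=\xi\eta+\gamma(s)$, with $\gamma(0)=0$. The three cases
  of (2) occur when $\gamma$ vanishes to order one, to finite order
  $n+1\geq2$, and identically.
\end{proof}

We record the smooth vertices in the set
\[
  S=\{(i,j)\suchthat\pi_{ij}\neq0\}.
\]
It is symmetric, contains the diagonal, and depends only on $p_A$ and
the ordering of the eigenvalues.

\subsection{Recovering the surface from the pseudospectra}

\begin{proposition}\label{prop:super}
  If an $N\times N$ matrix $B$ has the same pseudospectra as $A$, then
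  $p_B=p_A$.
\end{proposition}

\begin{proof}
  The spectrum of $B$ is the zero set of $z\mapsto\sigma_N(B-z)$, so
  $B$ also has the eigenvalues $\lambda_1,\dots,\lambda_N$.

  Since $\pi_{jj}>0$, Proposition~\ref{prop:vertex} shows that near
  $v_{jj}$ the surface $\Sigma_A$ is the graph $s=\phi_j(x,y)$ of a
  holomorphic function. By \eqref{eq:sing}, the number
  $-\sigma_N(A-z)^2$ is a root of $p_A(z,\bar z,\cdot)$, and it tends
  to $0$ as $z\to\lambda_j$. Hence
  \[
    \phi_j(z,\bar z)=-\sigma_N(A-z)^2
  \]
  for $z$ near $\lambda_j$, and this determines the germ $\phi_j$. The
  same holds for $B$. So $\Sigma_A$ and $\Sigma_B$ have the same smooth
  germ at $v_{jj}$, and hence the same irreducible component through
  $v_{jj}$.

  An irreducible component of degree $d$ of either surface cuts out on
  $Q$ a divisor of bidegree $(d,d)$ contained in \eqref{eq:grid}. It
  therefore contains some $\ell_j$, and so passes through $v_{jj}$.
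  Thus $\Sigma_A$ and $\Sigma_B$ have the same components. As $P_A$ and
  $P_B$ are square-free and monic in $w$, they are equal.
\end{proof}

\begin{remark}
  Although we shall not need it, $\Sigma$ is reducible only if $A$ is a
  non-trivial orthogonal direct sum. Indeed, let $\Sigma_1\neq\Sigma$
  be a component and let $I=\{j\suchthat v_{jj}\in\Sigma_1\}$. Since
  $\Sigma$ is smooth at $v_{jj}$, the lines $\ell_j$ and $m_j$ lie in
  $\Sigma_1$ exactly when $j\in I$. So $I$ is non-empty and proper, and
  $\pi_{ij}=0$ for $i\in I$ and $j\notin I$. Now
  $\pi_{ij}=\tr(R_i^*R_j)$, where the $R_j$ are the spectral
  projections of $A$. The idempotent $R=\sum_{i\in I}R_i$ thus
  satisfies $\tr(R^*R)=\rk R$, which means that it is an orthogonal
  projection.
\end{remark}

\section{Line bundles on the spectral surface}
\label{sec:bundles}

\subsection{The Picard group}

We know nothing about the singularities of $\Sigma$ away from $Q$. They
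play no role in the next result, in which line bundles are algebraic.

\begin{proposition}\label{prop:pic}
  The group $\Pic(\Sigma^\circ)$ is finitely generated.
\end{proposition}

\begin{proof}
  The variety $\Sigma^\circ$ is the disjoint union of its intersections
  with the irreducible components of $\Sigma$. Let $\Sigma_1$ be a
  component, and let $\rho\colon Y\to\Sigma_1$ be a resolution, with
  $Y$ smooth and projective, which is an isomorphism over the smooth
  locus of $\Sigma_1$. Then $\Sigma_1\cap\Sigma^\circ$ is an open subset
  of $Y$, so its Picard group is a quotient of $\Pic(Y)$. It suffices
  to prove that $H^1(Y,\mathcal O_Y)=0$, since $\Pic(Y)$ then embeds in
  $H^2(Y,\Z)$.

  Consider the effective divisor $D=\rho^*Q$. It satisfies
  $D^2=4\deg\Sigma_1>0$. We claim that each irreducible component $C$
  of $D$ is a rational curve. If $\rho(C)$ is one of the lines in
  \eqref{eq:grid}, then $C$ is birational to that line, because
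  $\Sigma$ is smooth at its general point. Otherwise $C$ is contracted
  to a singular point of $\Sigma_1$ on $Q$, which is a vertex. The map
  $\rho$ factors through the normalization of $\Sigma_1$. By (2) of
  Proposition~\ref{prop:vertex}, each point of the normalization over a
  vertex is smooth or a rational double point. The exceptional curves
  of any resolution over such a point are rational, and the claim
  follows.

  Let $\alpha\colon Y\to\Alb(Y)$ be the Albanese map, and let $\Theta$
  be the pull-back of an ample divisor class. An abelian variety
  contains no rational curves, so $\alpha$ contracts every component of
  $D$ and $\Theta\cdot D=0$. Moreover $\Theta$ is nef, so
  $\Theta^2\geq0$. Since $D^2>0$, the Hodge index theorem shows that
  $\Theta$ is numerically trivial. Hence $\alpha$ contracts every curve
  and is constant. Therefore $\Alb(Y)=0$, that is,
  $H^1(Y,\mathcal O_Y)=0$.
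\end{proof}

\subsection{The kernel bundle and its gluing constants}

Define
\begin{equation}\label{eq:GA}
  \cG_A=\{G\in\cG\suchthat\det M_G=p_A\det G\}.
\end{equation}
By Lemma~\ref{lem:gram}, the fibre $\cP^{-1}(p_A)$ is in bijection with
$\cG_A/\TT$. All elements of $\cG_A$ have the same surface $\Sigma$, the
same numbers $\pi_{ij}$ and the same set $S$.

Let $G\in\cG_A$ and put $\Sigma'=\Sigma^\circ\cap\{t\neq0\}$. At a point
where $M_G$ has corank at least two, $\det M_G$ vanishes to order at
least two. So $M_G$ has corank exactly one along $\Sigma'$, and
\[
  \cL_G=\ker M_G\subset\Sigma'\times\C^N
\]
is a line bundle on $\Sigma'$.

This bundle has explicit frames along the lines of the grid. Let
$e_1,\dots,e_N$ be the standard basis. On $\ell_j\cap\Sigma'$ the
constant vector $e_j$ is a frame. On $m_i\cap\Sigma'$ consider
\[
  n_i(x)=\adj(\Lambda-x)\,He_i.
\]
It lies in the kernel, because on $m_i$ we have
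$M_Gn_i=\det(\Lambda-x)(\Lambda^*-\bar\lambda_i)e_i=0$. It is non-zero
when $x$ is not an eigenvalue, and at the vertex $v_{ij}$ it equals
\begin{equation}\label{eq:glue}
  n_i(\lambda_j)=d_jH_{ji}\,e_j.
\end{equation}
This is non-zero for $(i,j)\in S$. Hence $n_i$ is a frame on
$m_i\cap\Sigma'$, and the numbers $d_jH_{ji}$ with $(i,j)\in S$ are the
constants that compare the two frames at the smooth vertices.

We consider these constants up to rescaling of the frames. Let $\cT$ be
the quotient of the torus $(\C^*)^S$ by the closed subtorus of elements
of the form $(a_jb_i)_{(i,j)\in S}$, where $a,b\in(\C^*)^N$. Define
\begin{align*}
  \kappa\colon\cG_A&\longrightarrow\cT\\
  G&\longmapsto\bigl[(H_{ji})_{(i,j)\in S}\bigr].
\end{align*}

\begin{proposition}\label{prop:kappa}
  The image of $\kappa$ is countable. Consequently $\kappa$ is constant
  on each connected subset of $\cG_A$.
\end{proposition}

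\begin{proof}
  The group $\Pic(\Sigma')$ is a quotient of $\Pic(\Sigma^\circ)$, so it
  is countable by Proposition~\ref{prop:pic}. It is thus enough to show
  that $\kappa(G)$ has countably many possible values once the
  isomorphism class of $\cL_G$ is fixed.

  Let $\Gamma\subset\C^*$ be the countable group generated by the
  differences $\lambda_j-\lambda_l$, for $j\neq l$, and their
  conjugates. Suppose that $\psi\colon\cL_G\to\cL_{G'}$ is an
  isomorphism, and use primes for the data attached to $G'$. On the
  lines of the grid we can write
  \[
    \psi(e_j)=f_j(y)\,e_j
    \qquad\text{and}\qquad
    \psi(n_i)=g_i(x)\,n_i',
  \]
  where $f_j$ and $g_i$ are invertible regular functions on
  $\ell_j\cap\Sigma'$ and $m_i\cap\Sigma'$. The curve
  $\ell_j\cap\Sigma'$ is the affine $y$-line with the points
  $\bar\lambda_l$, for $(l,j)\notin S$, removed. So $f_j$ is a non-zero
  constant $a_j$ times a product of integer powers of the corresponding
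  functions $y-\bar\lambda_l$. In particular
  $f_j(\bar\lambda_i)\in a_j\Gamma$ for $(i,j)\in S$. In the same way,
  there are constants $b_i\in\C^*$ such that
  $g_i(\lambda_j)\in b_i^{-1}\Gamma$ for $(i,j)\in S$.

  Applying $\psi$ to \eqref{eq:glue} at a smooth vertex gives
  $g_i(\lambda_j)H'_{ji}=f_j(\bar\lambda_i)H_{ji}$. Hence
  \[
    H'_{ji}/H_{ji}\in a_jb_i\,\Gamma\qquad\text{for all }(i,j)\in S,
  \]
  and $\kappa(G')/\kappa(G)$ lies in the image of the countable group
  $\Gamma^S$. This proves the first statement. The second follows
  because $\kappa$ is continuous and a non-empty countable connected
  subset of a manifold is a point.
\end{proof}

\section{The fibre for simple spectrum}
\label{sec:simple}

Proposition~\ref{prop:kappa} says nothing about the entries of $G$ and
$H$ attached to the singular vertices. At such a vertex, however, one
of the two entries $G_{ij}$ and $H_{ji}$ vanishes. Together with
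positivity, this is enough.

\begin{lemma}\label{lem:positive}
  Let $H$ be positive definite and let $\Delta$ be Hermitian. Suppose
  that for each $(i,j)$ either $\Delta_{ij}=0$ or
  $(H\Delta H)_{ji}=0$. Then $\Delta=0$.
\end{lemma}

\begin{proof}
  The Hermitian matrix $X=H^{1/2}\Delta H^{1/2}$ satisfies
  \[
    \tr(X^2)=\tr(\Delta H\Delta H)
    =\sum_{i,j}\Delta_{ij}(H\Delta H)_{ji}=0.\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:rigid}
  Every connected component of $\cG_A$ is a single $\TT$-orbit.
\end{proposition}

\begin{proof}
  The set $\cG_A$ is semialgebraic and $\TT$-invariant, and the orbits
  are connected. Two points in the same component are joined by a
  continuous semialgebraic path, and such a path is real analytic
  outside a finite set of parameters. Since the orbits are closed, it
  suffices to show that a real analytic arc $G(\tau)$ in $\cG_A$,
  defined on an open interval, stays in one orbit.

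  Fix a value of $\tau$ and denote derivatives there by a dot. By
  Proposition~\ref{prop:kappa}, $\kappa$ is constant along the arc. So
  there are complex numbers $\alpha_j$ and $\beta_i$ such that
  $\dot H_{ji}/H_{ji}=-(\alpha_j+\beta_i)$ for $(i,j)\in S$. Since
  $G_{ij}H_{ji}=\pi_{ij}$ is constant along the arc, we obtain
  \[
    \dot G_{ij}/G_{ij}=\alpha_j+\beta_i\qquad\text{for }(i,j)\in S.
  \]
  As $S$ is symmetric and $G$ is Hermitian, this ratio also equals
  $\bar\alpha_i+\bar\beta_j$. Put $c_j=(\alpha_j+\bar\beta_j)/2$.
  Averaging the two expressions gives
  \begin{equation}\label{eq:onS}
    \dot G_{ij}=(\bar c_i+c_j)G_{ij}\qquad\text{for }(i,j)\in S.
  \end{equation}

  Let $C=\diag(c_1,\dots,c_N)$ and consider the Hermitian matrix
  \[
    \Delta=\dot G-C^*G-GC.
  \]
  From $\dot H=-H\dot GH$ we get $H\Delta H=-(\dot H+HC^*+CH)$. In
  terms of entries,
  \[
    \Delta_{ij}=\dot G_{ij}-(\bar c_i+c_j)G_{ij},
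    \qquad
    (H\Delta H)_{ji}=-\dot H_{ji}-(\bar c_i+c_j)H_{ji}.
  \]
  If $(i,j)\in S$, then $\Delta_{ij}=0$ by \eqref{eq:onS}. If
  $(i,j)\notin S$, the product of the analytic functions $G_{ij}$ and
  $H_{ji}$ vanishes along the whole arc, so one of them vanishes
  identically. Accordingly $\Delta_{ij}=0$ or $(H\Delta H)_{ji}=0$.
  Lemma~\ref{lem:positive} now gives $\Delta=0$, that is,
  \[
    \dot G=C^*G+GC.
  \]

  The diagonal entries of $G$ are constantly $1$, so each $c_j$ is
  purely imaginary. Thus $\dot G$ is tangent to the $\TT$-orbit of $G$,
  for every $\tau$. It follows that all $\TT$-invariant polynomials are
  constant along the arc. They separate the orbits, so the arc lies in
  one orbit.
\end{proof}

To count the components we use the following theorem of Milnor
\cite[Theorem~2]{Mi}: the sum of the Betti numbers of a subset of
$\R^n$ defined by polynomial equations of degree at most $d$ is at most
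$d(2d-1)^{n-1}$.

\begin{theorem}\label{thm:simple}
  If $A$ has $N\geq2$ distinct eigenvalues, then $\cP^{-1}(p_A)$ has at
  most $N(2N-1)^{N^2-N-1}$ elements.
\end{theorem}

\begin{proof}
  The Hermitian matrices with unit diagonal form a real affine space of
  dimension $N^2-N$. Let $Z$ be the subset on which
  $\det M_G=p_A\det G$. Taking real and imaginary parts of the
  coefficients, we see that $Z$ is defined by equations of degree at
  most $N$. By \eqref{eq:GA}, $\cG_A$ is the open subset of $Z$ on which
  $G$ is positive definite.

  A component of the semialgebraic set $\cG_A$ is open in $\cG_A$, hence
  in $Z$. It is also compact, by Proposition~\ref{prop:rigid}. So it is
  a component of $Z$. The number of elements of $\cG_A/\TT$ is therefore
  at most the number of components of $Z$, and Milnor's bound applies.
\end{proof}

\section{The fibre for repeated eigenvalues}
\label{sec:repeated}

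We now allow repeated eigenvalues, so that the divisor \eqref{eq:grid}
is no longer reduced. We construct infinite fibres of two kinds, the
first consisting of non-derogatory matrices and the second of
diagonalizable ones.

\subsection{A single Jordan block}

For $a,b,c,d\in\C$ let
\[
  T=T(d,a,b,c)=\begin{pmatrix}
    d&a&b&0\\0&d&a&c\\0&0&d&a\\0&0&0&d
  \end{pmatrix}.
\]

\begin{lemma}\label{lem:minors}
  The polynomial $\det(T^*T+s)-|bc|^2s^2$ depends only on $d$, $a$,
  $b+c$ and $|b|^2+|c|^2$.
\end{lemma}

\begin{proof}
  By the Cauchy--Binet formula,
  $\det(T^*T+s)=s^4+\mu_1s^3+\mu_2s^2+\mu_3s+\mu_4$, where $\mu_k$ is
  the sum of the squared moduli of the $k\times k$ minors of $T$. With
  rows and columns indexed by $12,13,14,23,24,34$, the $2\times2$
  minors are
  \[
    \begin{pmatrix}
      d^2&ad&cd&a^2-bd&ac&bc\\
      0&d^2&ad&ad&a^2&ab\\
      0&0&d^2&0&ad&bd\\
      0&0&0&d^2&ad&a^2-cd\\
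      0&0&0&0&d^2&ad\\
      0&0&0&0&0&d^2
    \end{pmatrix}.
  \]
  Up to sign, the $3\times3$ minors which are not identically zero are
  $d^3$ (four times), $ad^2$ (three times), $d(a^2-bd)$, $d(a^2-cd)$
  and $a(a^2-(b+c)d)$. Put $u=|b|^2+|c|^2$ and
  \[
    v=|a^2-bd|^2+|a^2-cd|^2
     =2|a|^4+|d|^2u-2\operatorname{Re}\bigl(\bar a^2d(b+c)\bigr).
  \]
  Then
  \begin{align*}
    \mu_1&=4|d|^2+3|a|^2+u,\\
    \mu_2&=6|d|^4+6|ad|^2+|a|^4+(|a|^2+|d|^2)u+v+|bc|^2,\\
    \mu_3&=4|d|^6+3|a|^2|d|^4+|d|^2v+|a|^2\,|a^2-(b+c)d|^2,\\
    \mu_4&=|d|^8,
  \end{align*}
  and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:jordan}
  The matrices
  \[
    A_\theta=\begin{pmatrix}
      1&1&e^{i\theta}&0\\0&1&1&-e^{i\theta}\\0&0&1&1\\0&0&0&1
    \end{pmatrix},
    \qquad 0\leq\theta\leq\pi/2,
  \]
  are non-derogatory and have super-identical pseudospectra. The norms
  $\|A_\theta^2\|$ are pairwise distinct.
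\end{theorem}

\begin{proof}
  We have $(A_\theta-1)^3\neq0$, so $A_\theta$ is similar to a single
  Jordan block. Write $\zeta=e^{i\theta}$. Then
  $A_\theta-z=T(1-z,1,\zeta,-\zeta)$, for which $b+c=0$,
  $|b|^2+|c|^2=2$ and $|bc|=1$. By Lemma~\ref{lem:minors}, the singular
  values of $A_\theta-z$ do not depend on $\theta$.

  Next, $A_\theta^2=T(1,2,1+2\zeta,1-2\zeta)$. Here $b+c=2$ and
  $|b|^2+|c|^2=10$, while
  \[
    |bc|^2=|1-4\zeta^2|^2=17-8\cos2\theta
  \]
  is injective on $[0,\pi/2]$. By Lemma~\ref{lem:minors}, the
  polynomials $\det\bigl((A_\theta^2)^*A_\theta^2+s\bigr)$ for two
  different values of $\theta$ differ by a non-zero multiple of $s^2$.
  Their constant term is $1$, so they have no common root. Since
  $-\|A_\theta^2\|^2$ is a root, the norms are distinct.
\end{proof}

\subsection{Diagonalizable matrices}

Let $r$ and $m$ be positive integers. For $r\times m$ matrices $B$ and
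$C$, define an operator on $\C^r\oplus\C^r\oplus\C^m$ by
\[
  A(B,C)=\begin{pmatrix}1&0&B\\0&-1&C\\0&0&0\end{pmatrix}.
\]
It equals its own cube, so it is diagonalizable. We associate to it the
real polynomial
\[
  h_{B,C}(\xi,\eta)=\det(1+\xi B^*B+\eta\,C^*C).
\]

\begin{lemma}\label{lem:star}
  \begin{enumerate}
  \item For every polynomial $f$, the singular values of $f(A(B,C))$
    depend only on $f$ and $h_{B,C}$.
  \item The matrices $A(B,C)$ and $A(B',C')$ are unitarily similar if
    and only if $B'=U_1BU_3^*$ and $C'=U_2CU_3^*$ for some unitary
    matrices $U_1$, $U_2$ and $U_3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  With $\alpha=f(1)$, $\beta=f(-1)$ and $\gamma=f(0)$ we have
  \[
    F=f(A(B,C))=\begin{pmatrix}
      \alpha&0&(\alpha-\gamma)B\\0&\beta&(\gamma-\beta)C\\0&0&\gamma
    \end{pmatrix}.
  \]
  Let $s>0$. Taking the Schur complement of the first two diagonal
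  blocks of $F^*F+s$, we find that $\det(F^*F+s)$ is the product of
  $(|\alpha|^2+s)^r(|\beta|^2+s)^r$ and
  \[
    \det\left(|\gamma|^2+s
      +\frac{s|\alpha-\gamma|^2}{|\alpha|^2+s}\,B^*B
      +\frac{s|\beta-\gamma|^2}{|\beta|^2+s}\,C^*C\right).
  \]
  This proves (1).

  The eigenspaces of $A(B,C)$ for the eigenvalues $1$ and $-1$ are the
  first two summands. A unitary matrix which conjugates $A(B,C)$ to
  $A(B',C')$ preserves both of them, hence also the third summand. So
  it has the form $U_1\oplus U_2\oplus U_3$, which gives (2).
\end{proof}

\begin{theorem}\label{thm:diag}
  Let $k\geq1$, $r=2k$ and $m=3k$. For almost every $(B,C)$, the set
  \[
    \bigl\{[A(B',C')]\suchthat h_{B',C'}=h_{B,C}\bigr\}\subset\cM_{7k}
  \]
  has dimension at least $1+7k(k-1)/2$.
\end{theorem}

\begin{proof}
  The pairs $(B,C)$ form a real vector space of dimension $4rm=24k^2$.
  The polynomial $h_{B,C}$ has constant term $1$, total degree at most
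  $3k$, and degree at most $2k$ in each variable, because $B^*B$ and
  $C^*C$ have rank at most $2k$. It thus lies in a real affine space of
  dimension
  \[
    (2k+1)^2-\frac{k(k+1)}2-1=\frac{7k(k+1)}2.
  \]
  Outside a proper algebraic subset, the differential of
  $(B,C)\mapsto h_{B,C}$ has constant rank. There the fibres of this
  map have dimension at least $24k^2-7k(k+1)/2$.

  By (2) of Lemma~\ref{lem:star}, the non-empty fibres of the
  semialgebraic map $(B,C)\mapsto[A(B,C)]$ are the orbits of
  $U(2k)\times U(2k)\times U(3k)$. The common scalars act trivially, so
  these orbits have dimension at most $17k^2-1$. The set in the
  statement therefore has dimension at least
  \[
    24k^2-\frac{7k(k+1)}2-(17k^2-1)=1+\frac{7k(k-1)}2.\qedhere
  \]
\end{proof}

\section{Main Theorem}
\label{sec:main}

The two cases combine to give the result announced in the Introduction.

\begin{theorem}\label{thm:main}
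  \begin{enumerate}
  \item If $A$ has $N$ distinct eigenvalues, then the $N\times N$
    matrices with the same pseudospectra as $A$ form at most
    $(2N)^{N^2}$ unitary similarity classes.
  \item All fibres of $\cP$ are finite if and only if $N\leq3$. For
    each $N\geq4$ there is an arc of non-derogatory matrices with
    super-identical pseudospectra on which $A\mapsto\|A^2\|$ is
    injective.
  \item If $k\geq1$ and $N\geq7k$, there is a semialgebraic subset of
    $\cM_N$ of dimension at least $1+7k(k-1)/2$, consisting of
    diagonalizable matrices, on which the singular values of $f(A)$
    are constant for every polynomial $f$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part (1) is trivial for $N=1$. For $N\geq2$ the classes in question
  lie in $\cP^{-1}(p_A)$ by Proposition~\ref{prop:super}, and
  Theorem~\ref{thm:simple} bounds their number.

  For $N\leq3$ the fibres of $\cP$ are finite by
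  Proposition~\ref{prop:small}. For $N\geq4$, take the direct sum of
  the matrices $A_\theta$ of Theorem~\ref{thm:jordan} with a fixed
  diagonal matrix of size $N-4$ whose entries are distinct and of
  modulus less than $1$. The sums are non-derogatory and have
  super-identical pseudospectra. Their squares have norm
  $\|A_\theta^2\|$, since this number is at least $1$. In particular no
  two of them are unitarily similar. This proves (2).

  For $N=7k$, part (3) follows from Theorem~\ref{thm:diag} and (1) of
  Lemma~\ref{lem:star}. For larger $N$, take the direct sum with twice
  the identity matrix of size $N-7k$. A unitary similarity between two
  such sums preserves the eigenspace for the eigenvalue $2$ and its
  orthogonal complement. The resulting semialgebraic map to $\cM_N$ is
  therefore injective, and it preserves the dimension.
\end{proof}

\begin{remark}
  Since $\dim\cM_N\leq2N^2$, part (3) shows that the largest dimension
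  of a fibre of $\cP$ has order exactly $N^2$. We have not determined
  the best constant, which is asymptotically at least $1/14$.

  Nor do we claim that the bound in (1) is sharp, but any such bound
  must grow at least exponentially. To see this, let $W$ be the
  $3\times3$ weighted shift with weights $1$ and $2$. It is not
  unitarily similar to its transpose, as one sees by comparing the
  norms of the two matrices on the kernels of their squares. By
  compactness of $U(3)$, the same holds for a nearby matrix $W'$ with
  distinct eigenvalues. Form a direct sum of $n$ translates of $W'$
  with disjoint spectra. Transposing any subset of the summands does
  not change the pseudospectra, and gives $2^n$ unitary similarity
  classes of matrices with $3n$ distinct eigenvalues.
\end{remark}

\end{document}
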